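\documentclass[12pt,reqno]{amsart}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
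\newcommand{\ci}{\mathcal{I}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A deterministic scheme for fBm driven SDEs]
{A deterministic scheme of subpolynomial cost for SDEs driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the computation of the law of a stochastic differential equation driven by a fractional Brownian motion with Hurst parameter $\frac14<H<1$. The solution is not a Markov process, and the usual method is to simulate a time-discrete scheme, at a cost of at least $\ep^{-2}$ for an accuracy $\ep$. We prove that, for smooth data and every $\ka>0$, a deterministic algorithm reaches the accuracy $\ep$ in $O(\ep^{-\ka})$ operations. Neither ellipticity nor commutativity is assumed. Under H\"ormander's condition the density of the solution is obtained at the same cost. The result also holds for rough volatility models with an arbitrary Hurst parameter. The scheme is a finite dimensional substitute for the Kolmogorov equation, and consists in raising one explicit matrix to a power. Its analysis rests on an inequality for fractional noise: in suitable coordinates for the past, the prediction of any square integrable functional of the future has exponentially decaying Hermite coefficients.
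\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Let $B$ be an $m$-dimensional fractional Brownian motion (fBm) with Hurst parameter $\frac14<H<1$, and let $y$ solve
\begin{equation}\label{eq:sde}
dy_t=b(y_t)\,dt+V(y_t)\,dB_t,\qquad t\in[0,1],
\end{equation}
from a given point $y_0\in\RR^d$. We take $b$ and the columns $V_1,\dots,V_m$ of $V$ in $C_b^\infty(\RR^d,\RR^d)$, and we interpret the equation by means of rough paths \cite{FV}. Our subject is the amount of work needed to compute the law of $y_1$, that is, the numbers $\mE f(y_1)$, with a prescribed accuracy $\ep$.

For $H=\frac12$ there are two classical approaches. One can average independent simulations of a numerical scheme, which requires of the order of $\ep^{-2}$ samples. One can also use the Markov property, by solving the Kolmogorov equation or by iterating and recombining a cubature formula \cite{LV,LL}. The second approach is deterministic, and for smooth data its cost is an arbitrarily small power of $1/\ep$. When $H\ne\frac12$ the Markov property is lost. The existing work can then be sorted into three groups.

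\smallskip
\noindent\emph{(i) Time-discrete schemes.}
An implementable scheme for $H<\frac12$ was proposed by Deya, Neuenkirch and Tindel \cite{DNT}. Friz and Riedel \cite{FR14} obtained every rate below $2H-\frac12$ for a third-order scheme when $\frac14<H\le\frac12$. In order to lower the cost of each step, Liu and Tindel \cite{LT} studied the first-order scheme of \cite{HLN},
\begin{equation}\label{eq:euler}
y^n_{t_{k+1}}=y^n_{t_k}+b(y^n_{t_k})\,h+V(y^n_{t_k})\,(B_{t_{k+1}}-B_{t_k})
+\frac12\sum_{j=1}^m\partial V_jV_j(y^n_{t_k})\,h^{2H},
\end{equation}
where $h=1/n$ and $t_k=kh$. They proved that its error has the exact order $n^{\frac12-2H}$ for $\frac13<H<\frac12$; see also \cite{AN}. Le\'on, Liu and Tindel \cite{LLT} then obtained every weak rate below $4H-1$. These rates are slow, and simulation is correspondingly expensive. The multilevel Monte Carlo method of Bayer, Friz, Riedel and Schoenmakers \cite{BFRS} has cost $\ep^{-2/(4H-1)-\ka}$ for $\frac14<H\le\frac12$ and any $\ka>0$. A better weak rate lowers this exponent, but the sampling error keeps it from going below $2$.

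\smallskip
\noindent\emph{(ii) Expansions and cubature.}
Small time expansions of $\mE f(y_t)$ are given in \cite{BC,NNRT}, and cubature formulas for small times are studied in \cite{Pa} when $H>\frac12$. Since the increments of $B$ are dependent, such formulas cannot simply be iterated up to a fixed horizon.

\smallskip
\noindent\emph{(iii) Markovian lifts.}
The solution becomes Markov when the past of the noise is added to the state \cite{Ha}, and lifts of this kind lead to Kolmogorov equations in infinite dimension \cite{VZ}. One can reduce the dimension by approximating the noise with a sum of Ornstein--Uhlenbeck processes \cite{CCM,BB}. About $\log^2(1/\ep)$ of them are used, so that a product grid for the resulting equation is larger than any power of $1/\ep$.

\smallskip
We are not aware of a deterministic method for \eqref{eq:sde} whose cost has been proved to be even polynomial in $1/\ep$. The purpose of this paper is to show that every positive exponent can be reached, exactly as in the Markov case. We count operations as follows.

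\begin{Def}\label{def:cost}
An operation is an arithmetic operation, a comparison, an evaluation of $\exp$ or $\log$, or an evaluation at one point of a coefficient of the equation or of one of its first derivatives. An algorithm may store finitely many constants which depend on the parameters of the noise, on the dimensions and on the exponent $\ka$ below. Nothing which depends on $\ep$ is precomputed.
\end{Def}

\begin{theorem}\label{thm:main}
Let $\frac14<H<1$, let $y$ be the solution of \eqref{eq:sde}, and fix $\ka>0$. There exist an integer $r=r(\ka,H,d,m)$, constants $K,\ep_0>0$ and a deterministic algorithm with the following properties for all $\ep\le\ep_0$.

\noindent\emph{(i)} In at most $K\ep^{-\ka}$ operations, the algorithm returns points $x_1,\dots,x_N\in\RR^d$ and weights $\pi_1,\dots,\pi_N\in\RR$ such that
\begin{equation}\label{eq:main}
\Big|\mE f(y_1)-\sum_{l=1}^N\pi_lf(x_l)\Big|\le K\ep\,\|f\|_{C^r}
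\qquad\text{for all } f\in C^r_b(\RR^d).
\end{equation}

\noindent\emph{(ii)} Suppose that $V_1,\dots,V_m$ and the iterated Lie brackets of $b,V_1,\dots,V_m$ span $\RR^d$ at $y_0$, and let $\mathsf p$ be the density of $y_1$. Then $K\ep^{-\ka}$ operations suffice to construct, and to evaluate at a point, a function $\hat{\mathsf p}$ such that
\[
\|\hat{\mathsf p}-\mathsf p\|_{L^\infty(\RR^d)}+\|\hat{\mathsf p}-\mathsf p\|_{L^1(\RR^d)}\le K\ep .
\]
\end{theorem}

The restriction $H>\frac14$ comes only from the rough path theory of \eqref{eq:sde}. To illustrate this we also treat rough volatility models \cite{BFG,Ga}, in which $H$ is typically close to $0$. They are usually handled by simulation; sparse grid and quasi-Monte Carlo methods are tested numerically in \cite{BBT}. Let $W$ and $\bar W$ be real Brownian motions with constant correlation $\rho$, and set
\begin{equation}\label{eq:vol}
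Y=\int_0^1\sigma(\tilde B_t)\,d\bar W_t-\frac12\int_0^1\sigma^2(\tilde B_t)\,dt,
\qquad \tilde B_t=c_H\int_0^t(t-s)^{H-\frac12}\,dW_s,
\end{equation}
where $c_H$ is the normalizing constant of \eqref{eq:mvn} below.

\begin{theorem}\label{thm:vol}
Let $0<H<1$ and $|\rho|<1$. Suppose that $\sigma$ is smooth and that there is $K_0$ such that $e^{-K_0|z|}\sigma^{(j)}(z)$ is bounded for each $j\ge0$. Then the conclusion of Theorem \ref{thm:main}\,(i) holds with $Y$ in place of $y_1$, and with $r=r(\ka,H,\rho)$. If moreover $e^{K_0|z|}\sigma(z)$ is bounded below by a positive constant, the conclusion of Theorem \ref{thm:main}\,(ii) holds as well.
\end{theorem}

This covers the exponential volatility $\sigma(z)=\sigma_0e^{\sigma_1z}$, which is the rough Bergomi model for a particular forward variance curve.

In both theorems $r$ has to grow as $\ka\to0$. Indeed, for $b=0$ and $V=\mathrm{Id}$, the classical lower bound for numerical integration \cite{No} shows that \eqref{eq:main} requires $N\ge\ep^{-d/r}/K$, whence $r\ge d/\ka$. Our proof gives $r=O(\ka^{-2})$, and we do not know the optimal order. As with grid methods for parabolic equations, the constants grow quickly with the dimension and with $1/\ka$. We make no claim about performance at moderate accuracy.

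The proof has four ingredients.

\smallskip
\noindent$(a)$ We replace $B$ by its linear interpolation on $n$ steps, where $n$ is a large power of $1/\ep$, and we discretize the associated transport equation in space. After adding one coordinate, this can be done with skew-symmetric matrices whose size $N$ and norm $\La$ are small powers of $n$. It remains to compute $\mE[T_0\cdots T_{n-1}]$, where $T_k$ is an orthogonal matrix depending on the $k$th increment of the noise.

\smallskip
\noindent$(b)$ We describe the past of the noise by independent Gaussian variables $Z_{j\nu}$, where $2^j$ is a time lag and $\nu$ is a polynomial degree. The prediction of any square integrable functional of the future has Hermite coefficients which decay exponentially in the Hermite degree and in $\nu$ (Theorem \ref{thm:prediction}). This involves no regularity of the functional, and so it is insensitive to the size of $\La$.

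\smallskip
\noindent$(c)$ By self-similarity, $(b)$ gives no decay in $j$. However, the smoothness of the $T_k$ shows that only $O(\log\La)$ values of $j$ matter. The two estimates together leave $\exp O(\sqrt{\log\La\,\log n}+(\log n)^{2/3})$ relevant Hermite polynomials.

\smallskip
\noindent$(d)$ Projecting each time step on these polynomials gives one matrix $M$, of norm at most one, which plays the role of a transition operator. We obtain $M^n$ by $\log_2n$ squarings. Hence the steps are never run one by one, and the slow convergence of time-discrete schemes does no harm.

\smallskip
Several of these ideas have a history. That the past and the future of fractional noise are at a positive angle is an instance of the Helson--Szeg\H{o} theorem \cite{HS}. Polynomial compression on dyadic intervals is the principle of the fast multipole method \cite{GR}. Our way of bounding Hermite coefficients by derivatives in $(c)$ follows \cite{BCDM}. Hermite expansions in the state of a Gaussian environment go back to Tanimura and Kubo \cite{TK} in the theory of open quantum systems. In that field Vilkoviskiy and Abanin \cite{VA} have bounded the size of such representations for a spin coupled to a bosonic bath, and our counting argument is close to the one of Verstraete and Cirac \cite{VC} for critical spin chains. Our contribution is the inequality in $(b)$ and its combination with $(c)$, which handles a noise that is singular at all scales and acts through unbounded operators.

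Section \ref{sec:rough} collects the facts on rough paths that we use. Section \ref{sec:memory} proves the prediction inequality. Section \ref{sec:products} deals with expected products of matrices. Theorems \ref{thm:main} and \ref{thm:vol} are proved in Sections \ref{sec:scheme} and \ref{sec:vol}.

\smallskip
\noindent\textbf{Notation.}
We set $h=1/n$, $t_k=kh$ and $\delta x_{st}=x_t-x_s$. The Euclidean norm is $|\cdot|$, the operator norm of a matrix is $\|\cdot\|$, and the norm of $L^p(\Omega)$ is $\|\cdot\|_p$. We write $\|f\|_{C^r}$ for the supremum of $f$ and of its derivatives up to order $r$, and $x_+^a=x^a\mathbf 1_{x>0}$. Constants $K$ may vary between formulas, but never depend on $n$, $\ep$ or $f$.

\section{Elements of rough paths theory}\label{sec:rough}

We need two known facts on Wong--Zakai approximations. Let $U_0,\dots,U_m\in C_b^\infty(\RR^{d'},\RR^{d'})$, and let $B^n$ be the linear interpolation of $B$ between the points $t_k$. We denote by $\phi^n_{st}$ the flow of the ordinary differential equation
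\[
dx_t=U_0(x_t)\,dt+\sum_{i=1}^mU_i(x_t)\,dB^{n,i}_t,
\]
and by $\phi_{st}$ the flow of the same equation driven by $B$.

\begin{prop}\label{prop:wz}
Let $\frac14<H<1$.

\noindent\emph{(i)} There are random variables $\cn_n\ge1$, with $\sup_n\mE e^{p\cn_n}<\infty$ for all $p$, such that for $0\le s\le t\le1$, $x\in\RR^{d'}$ and $j\ge1$,
\[
|\phi^n_{st}(x)-x|\le K\cn_n,\qquad |\nabla^j\phi^n_{st}(x)|\le K_j^{\cn_n}.
\]

\noindent\emph{(ii)} There is $\eta=\eta(H)\in(0,\frac12]$ such that $\mE|\phi^n_{01}(x)-\phi_{01}(x)|\le Kn^{-\eta}$.
\end{prop}

\begin{proof}
Put $H'=H\wedge\frac12$ and $q=1/(H'+\frac12)<2$, and choose $p\in(1/H',4)$ with $\frac1p+\frac1q>1$. The covariance of $B^n$ has finite $1/(2H')$-variation, uniformly in $n$ \cite[Chapter 15]{FV}. The Cameron--Martin space of $B$ embeds in the paths of finite $q$-variation \cite[Theorem 1.1]{FGGR}. So does that of $B^n$, uniformly in $n$, because linear interpolation multiplies the $q$-variation norm by at most $3$.

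Let $\cn_n$ be the least number of intervals in a partition of $[0,1]$ on each of which the lift of $B^n$ has $p$-variation at most a large fixed constant. By the estimate of Cass, Litterer and Lyons \cite{CLL}, in the uniform version of \cite[Lemma 5 and Corollary 2]{FR13}, we have $\mP(\cn_n>u)\le K\exp(-u^{2/q}/K)$. On any subinterval of an interval of this partition, the displacement of the flow and its derivatives are bounded by constants \cite[Chapters 10--12]{FV}. Composing at most $\cn_n$ such maps gives (i).

The lift of $B^n$ converges to that of $B$ in $p$-variation, at a polynomial rate in $L^2(\Omega)$ \cite{FV,FR14}. The Lipschitz constant of the solution map is at most exponential in the numbers of intervals associated as above with the two rough paths \cite{BFRS}. This gives (ii), as in \cite{BFRS}.
\end{proof}

\section{The memory of fractional Brownian motions}\label{sec:memory}

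In this section and the next one, $H\in(0,1)$ and $\rho\in(-1,1)$ are arbitrary, and constants depend only on $H$, $\rho$ and $m$ unless we say otherwise. We put
\[
a=H-\tfrac12,\qquad \ga=H\wedge(1-H).
\]

\subsection{Coordinates for the past}

Let $W$ and $W'$ be independent two-sided Brownian motions in $\RR^m$. We use the representation of Mandelbrot and Van Ness \cite{MVN},
\begin{equation}\label{eq:mvn}
B_t=\int_\RR k_t(s)\,dW_s,\qquad k_t(s)=c_H\big[(t-s)_+^a-(-s)_+^a\big],\qquad t\in\RR,
\end{equation}
where $c_H$ is such that $\|k_1\|_{L^2}=1$. We also set
\[
\bar W=\rho W+\sqrt{1-\rho^2}\,W',\qquad X_t=(t,B_t,\bar W_t)\in\RR^{1+2m},
\]
and we number the coordinates of $X$ from $0$ to $2m$. The component $\bar W$ is only needed for Theorem \ref{thm:vol}. Let $\cf_t$ be the $\sigma$-field generated by the increments of $(W,W')$ before time $t$. The future of the noise is described by $\cg=\sigma(X_t,\,t\ge0)$, and by the closed linear span $\ch\subset L^2(\Omega)$ of the variables $B^i_t$, $\bar W^i_t$ with $t\ge0$.

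For $j\in\ZZ$ and $\nu\ge0$, let $\varphi_{j\nu}$ be the normalized Legendre polynomial of degree $\nu$ on $I_j=[2^j,2^{j+1})$, extended by zero. These functions form an orthonormal basis of $L^2(0,\infty)$. A \emph{mode} is a triple $\iota=(i,j,\nu)$ with $1\le i\le m$, and we set
\[
Z_\iota(t)=\int_{-\infty}^t\varphi_{j\nu}(t-s)\,dW^i_s .
\]
For fixed $t$ these are independent standard Gaussian variables, which generate the past of $W$. The law of $(Z(t+\cdot),X_{t+\cdot}-X_t)$ does not depend on $t$.

The letters $\al,\be$ denote finitely supported families of nonnegative integers indexed by the modes. We use the usual multi-index notation, and $\mathbf 1_\iota$ is the family with a single entry $1$ at $\iota$. Let
\[
\Phi_\al(z)=\prod_\iota\frac{\mathrm{He}_{\al_\iota}(z_\iota)}{\sqrt{\al_\iota!}}
\]
be the orthonormal Hermite polynomials. For $F\in L^2(\Omega;\RR^N)$ we write $F_\al=\mE[F\,\Phi_\al(Z(0))]$. The past of $W'$ at time $0$ is independent of $\cg\vee\sigma(W)$. Hence, if $F$ is $\cg$-measurable,
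\begin{equation}\label{eq:expansion}
\mE[F\,|\,\cf_0]=\sum_\al F_\al\,\Phi_\al(Z(0)).
\end{equation}
Next let $F$ be a smooth function, with derivatives of polynomial growth, of finitely many Wiener integrals $G_l$. Put $D_\iota F=\sum_l\mE[G_lZ_\iota(0)]\,\partial_lF$. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\sqrt{\al_\iota+1}\;F_{\al+\mathbf 1_\iota}=(D_\iota F)_\al .
\end{equation}

\subsection{A prediction inequality}

Define
\[
\la_0=\frac{9}{1+8\cos^2(\pi H)},\qquad \la=\la_0^{1-\rho^2}.
\]
Our assumptions on $H$ and $\rho$ ensure that $\la>1$. We begin with linear functionals.

\begin{lemma}\label{lem:linear}
For every $G\in\ch$ we have
\[
\sum_{\iota=(i,j,\nu)}\la^{\nu+1}\,\big(\mE[GZ_\iota(0)]\big)^2\le\mE G^2 .
\]
\end{lemma}

\begin{proof}
By independence of the coordinates we may take $m=1$. By Fatou's lemma it is enough to consider
\[
G=\int_\RR g\,dW+\int_0^\infty\zeta\,d\bar W,
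\]
where $g$ is a finite linear combination of kernels $k_t$ with $t>0$, and $\zeta$ is a step function. For $s>0$ put $g_\pm(s)=g(\pm s)$. Then $\mE[GZ_\iota(0)]=\langle g_-,\varphi_{j\nu}\rangle$. If $H=\frac12$ then $g_-=0$, so we assume $H\neq\frac12$.

\smallskip
\noindent{\it Step 1: An integral representation.}
For $t>0$, the function
\[
\psi_t(u)=-k_{-t}(-u)=c_H\big[u_+^a-(u-t)_+^a\big]
\]
vanishes on $(-\infty,0]$, and $\langle\psi_t,\psi_{t'}\rangle=\mE[B_{-t}B_{-t'}]=\langle k_t,k_{t'}\rangle$. We claim that for $s,t>0$,
\begin{equation}\label{eq:stieltjes}
(s+t)^a-s^a=\frac{\sin\pi a}{\pi}\int_0^\infty\frac{u^a-(u-t)_+^a}{s+u}\,du .
\end{equation}
For $-1<a<0$ this follows from the formula $\int_0^\infty u^a(s+u)^{-1}du=-\pi s^a/\sin\pi a$, applied at $s$ and at $s+t$. Both sides of \eqref{eq:stieltjes} are analytic in the strip $|\operatorname{Re}a|<1$, so the identity holds there.

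Let $\psi$ be obtained from $g$ by replacing each $k_t$ with $\psi_t$. Since $\sin\pi a=-\cos\pi H$, we get
\begin{equation}\label{eq:carleman}
g_-(s)=-\frac{\cos\pi H}{\pi}\int_0^\infty\frac{\psi(u)}{s+u}\,du,
\qquad \|\psi\|_{L^2}=\|g\|_{L^2}.
\end{equation}

\smallskip
\noindent{\it Step 2: Polynomial approximation.}
Let $s_j$ be the midpoint of $I_j$, so that $|s-s_j|\le s_j/3$ on $I_j$. For $s\in I_j$, $u>0$ and $\nu\ge0$,
\[
\Big|\frac1{s+u}-\sum_{l=0}^{\nu-1}\frac{(s_j-s)^l}{(s_j+u)^{l+1}}\Big|
=\Big|\frac{s_j-s}{s_j+u}\Big|^\nu\frac1{s+u}\le\frac{3^{-\nu}}{s+u}.
\]
The quantity $E_\nu=\sum_j\sum_{\nu'\ge\nu}\langle g_-,\varphi_{j\nu'}\rangle^2$ is the squared distance from $g_-$ to the functions which are polynomials of degree less than $\nu$ on each $I_j$. By Hilbert's inequality, the kernel $(s+u)^{-1}$ defines an operator of norm $\pi$ on $L^2(0,\infty)$. Applying this to $|\psi|$, we deduce from \eqref{eq:carleman} that
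\[
E_\nu\le9^{-\nu}\cos^2(\pi H)\,\|g\|_{L^2}^2 .
\]
Now $1<\la_0<9$ and $\la_0^{\nu+1}=\la_0+(\la_0-1)\sum_{l=1}^\nu\la_0^l$. Therefore
\begin{equation}\label{eq:la0}
\begin{split}
\sum_{j,\nu}\la_0^{\nu+1}\langle g_-,\varphi_{j\nu}\rangle^2
&=\la_0E_0+(\la_0-1)\sum_{l\ge1}\la_0^lE_l\\
&\le\frac{8\la_0\cos^2(\pi H)}{9-\la_0}\,\|g\|_{L^2}^2=\|g\|_{L^2}^2 .
\end{split}
\end{equation}

\smallskip
\noindent{\it Step 3: The Brownian component.}
Completing a square, we find
\[
\mE G^2=\|g_-\|_{L^2}^2+(1-\rho^2)\|g_+\|_{L^2}^2+\|\zeta+\rho g_+\|_{L^2}^2
\ge\rho^2\|g_-\|_{L^2}^2+(1-\rho^2)\|g\|_{L^2}^2 .
\]
We conclude from \eqref{eq:la0}, since $\rho^2+(1-\rho^2)\la_0^{\nu+1}\ge\la^{\nu+1}$ by the inequality of arithmetic and geometric means.
\end{proof}

The constant in Lemma \ref{lem:linear} is exactly one. For this reason the inequality extends to all nonlinear functionals.

\begin{theorem}\label{thm:prediction}
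For every $\cg$-measurable $F\in L^2(\Omega;\RR^N)$,
\[
\sum_\al\Big(\prod_{\iota=(i,j,\nu)}\la^{(\nu+1)\al_\iota}\Big)|F_\al|^2\le\mE|F|^2 .
\]
\end{theorem}

\begin{proof}
We may take $N=1$. By Lemma \ref{lem:linear}, the formula $(SG)_\iota=\la^{(\nu+1)/2}\,\mE[GZ_\iota(0)]$ defines a contraction $S:\ch\to\ell^2$. The chaos expansion of $F$ \cite[Chapter 1]{Nu} has symmetric kernels $f_q\in\ch^{\otimes q}$, with $\mE F^2=\sum_qq!\,\|f_q\|^2$. If $\al=\mathbf 1_{\iota_1}+\dots+\mathbf 1_{\iota_q}$, then
\[
F_\al=\frac{q!}{\sqrt{\al!}}\,\big\langle f_q,Z_{\iota_1}(0)\otimes\dots\otimes Z_{\iota_q}(0)\big\rangle,
\]
and $\al$ arises from $q!/\al!$ ordered $q$-tuples. Hence the terms with $|\al|=q$ add up to $q!\,\|S^{\otimes q}f_q\|^2\le q!\,\|f_q\|^2$. Summing over $q$ gives the result.
\end{proof}

\subsection{Influence of a single time lag}

For $\iota=(i,j,\nu)$, let $g_\iota(t)=\mE[B^i_tZ_\iota(0)]$, and let $\omega_\iota$ be the total variation of $g_\iota$ on $[0,1]$. For $t\ge0$ the other coordinates of $X_t$ are uncorrelated with $Z_\iota(0)$.

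\begin{lemma}\label{lem:lag}
For all $i$ and $j$ we have $\sum_{\nu\ge0}\omega_{(i,j,\nu)}^2\le K\,2^{-2\ga|j|}$.
\end{lemma}

\begin{proof}
We have $g_\iota'(t)=c_Ha\,\langle(t+\cdot)^{a-1},\varphi_{j\nu}\rangle$. The inequalities of Minkowski and Bessel yield
\[
\Big(\sum_\nu\omega_{(i,j,\nu)}^2\Big)^{1/2}
\le c_H|a|\int_0^12^{j/2}(t+2^j)^{a-1}\,dt
=c_H\,2^{j/2}\,\big|(1+2^j)^a-2^{ja}\big| .
\]
This is at most $K2^{j(H\wedge\frac12)}$ for $j\le0$, and at most $K2^{-j(1-H)}$ for $j>0$.
\end{proof}

\section{Expected products of random matrices}\label{sec:products}

We now consider matrices which depend on the increments of $X$, under the following assumption.

\begin{hyp}\label{hyp:T}
We are given $N\ge1$, $\La\ge2$ and a smooth map $T:\RR^{1+2m}\to\RR^{N\times N}$ such that $\|\partial^\mu T(x)\|\le\La^{|\mu|}$ for all $x$ and all multi-indices $\mu$, including $\mu=0$.
\end{hyp}

\begin{remark}\label{rem:skew}
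The hypothesis holds for $T(x)=\exp(\sum_ix^i\sA_i)$ if the $\sA_i$ are skew-symmetric with $\|\sA_i\|\le\La$. Indeed, by Duhamel's formula, $\partial^\mu T$ is a sum of $|\mu|!$ integrals over a simplex of volume $1/|\mu|!$, and each integrand is a product of orthogonal matrices and of $|\mu|$ factors $\sA_i$. The hypothesis then also holds for a product of two such exponentials which depend on disjoint sets of variables.
\end{remark}

For $0\le k\le n$ we set
\[
T_l=T(\delta X_{t_lt_{l+1}}),\qquad P_k=\mE[T_0T_1\cdots T_{k-1}].
\]
We define $\tilde P_k$ in the same way, with $B$ replaced by $\tilde B_t=c_H\int_0^t(t-s)^a\,dW_s$.

\subsection{Decay of the Hermite coefficients}

Put $J=\lceil2\ga^{-1}\log_2\La\rceil$. The \emph{level} of a mode $\iota=(i,j,\nu)$ and that of a multi-index $\al$ are
\[
\ell(\iota)=1+\nu+(|j|-J)_+,\qquad \ell(\al)=\sum_\iota\al_\iota\,\ell(\iota).
\]
Given an integer $R\ge1$, we keep the multi-indices in
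\[
\ci=\{\al:\ \ell(\al)\le R\}.
\]

\begin{lemma}\label{lem:count}
For $p>0$, let $\Theta(p)=\sum_\al e^{-p\ell(\al)}$. Then
\[
\log\Theta(p)\le4m\Big(\frac Jp+\frac1{p^2}\Big),
\qquad
\log|\ci|\le K\big(\sqrt{R\log\La}+R^{2/3}\big).
\]
\end{lemma}

\begin{proof}
There are $m(2J+2l-1)\le2m(J+l)$ modes of level $l$, and $\Theta(p)=\prod_\iota(1-e^{-p\ell(\iota)})^{-1}$. We expand the logarithm and use the bounds $\sum_{l\ge1}e^{-ul}\le u^{-1}$ and $\sum_{l\ge1}le^{-ul}\le u^{-2}$. This gives
\[
\log\Theta(p)\le2m\sum_{k\ge1}\frac1k\sum_{l\ge1}(J+l)e^{-pkl}
\le2m\sum_{k\ge1}\Big(\frac{J}{pk^2}+\frac1{p^2k^3}\Big),
\]
and the first claim follows. For the second one, note that $|\ci|\le e^{pR}\Theta(p)$ and $J\le K\log\La$, and take $p=\sqrt{J/R}+R^{-1/3}$.
\end{proof}

From now on $c>0$ is the constant defined by $e^{4c}=\la\wedge2^\ga$.

\begin{prop}\label{prop:decay}
Assume Hypothesis \ref{hyp:T}. Let $F=T_0\cdots T_{k-1}v$, where $k\le n$ and $v\in\RR^N$ is a unit vector. Then
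\[
\sum_\al e^{2c\ell(\al)}|F_\al|^2\le K,
\]
where $K$ does not depend on $n$, $N$ or $\La$.
\end{prop}

\begin{proof}
Consider $F$ as a function of the increments $\delta X_{t_lt_{l+1}}$, $l<k$. Each of its partial derivatives of order $q$ has norm at most $\La^q$. For $\iota=(i,j,\nu)$, the operator $D_\iota$ is a linear combination of first partial derivatives, with coefficients $g_\iota(t_{l+1})-g_\iota(t_l)$. The absolute values of these coefficients add up to at most $\omega_\iota$. Thus
\[
|D^\be F|\le\prod_\iota(\La\omega_\iota)^{\be_\iota}.
\]
Iterating \eqref{eq:ibp} we get $(D^\be F)_{\al-\be}=\sqrt{\al!/(\al-\be)!}\,F_\al$ for $\al\ge\be$. By Bessel's inequality,
\[
\sum_{\al\ge\be}\binom\al\be|F_\al|^2\le\frac1{\be!}\prod_\iota(\La\omega_\iota)^{2\be_\iota}.
\]
Set $\tau_\iota=\La^{-2}2^{\ga|j|}$. We multiply the last inequality by $\prod_\iota\tau_\iota^{\be_\iota}$ and sum over $\be$. The binomial formula and Lemma \ref{lem:lag} give
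\begin{equation}\label{eq:smooth}
\sum_\al\Big(\prod_\iota(1+\tau_\iota)^{\al_\iota}\Big)|F_\al|^2
\le\exp\Big(\sum_\iota2^{\ga|j|}\omega_\iota^2\Big)\le K .
\end{equation}
By the choice of $J$ we have $1+\tau_\iota\ge2^{\ga(|j|-J)_+}$, and therefore
\[
e^{2c\ell(\iota)}\le\la^{(\nu+1)/2}(1+\tau_\iota)^{1/2}.
\]
The claim now follows from Theorem \ref{thm:prediction}, from \eqref{eq:smooth} and from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A finite dimensional Kolmogorov equation}

Let $M$ be the square matrix of size $N|\ci|$ whose $N\times N$ blocks are
\begin{equation}\label{eq:M}
M_{\al\be}=\mE\big[\Phi_\al(Z(0))\;T(X_h)\;\Phi_\be(Z(h))\big],\qquad\al,\be\in\ci .
\end{equation}

\begin{theorem}\label{thm:transfer}
Under Hypothesis \ref{hyp:T} we have $\|M\|\le1$, and for all $k\le n$,
\begin{align}
\big\|P_k-(M^k)_{00}\big\|&\le Kn\,e^{-cR},\label{eq:Pk}\\
\Big\|\tilde P_k-\sum_{\al\in\ci}\Phi_\al(0)\,(M^k)_{\al0}\Big\|&\le K\La^Kn\,e^{-cR/2}.\label{eq:Pk-tilde}
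\end{align}
\end{theorem}

\begin{proof}
Fix a unit vector $v$, and let $F=T_0\cdots T_{k-1}v$.

\smallskip
\noindent{\it Step 1: Projection of each time step.}
Let $Q_l$ be the orthogonal projection of $L^2(\Omega;\RR^N)$ on the space of sums $\sum_{\al\in\ci}w_\al\Phi_\al(Z(t_l))$ with $w_\al\in\RR^N$. By stationarity, for every $l$, the matrix $M$ represents the map $u\mapsto Q_l(T_lu)$ from the range of $Q_{l+1}$ to that of $Q_l$, in orthonormal bases. Since $\|T_l\|\le1$, we get $\|M\|\le1$.

Put $u_k=\hat u_k=v$, and for $l<k$,
\[
u_l=\mE[T_l\cdots T_{k-1}v\,|\,\cf_{t_l}],\qquad \hat u_l=Q_l(T_l\hat u_{l+1}).
\]
The coefficients of $u_0$ are $F_\al$, and those of $\hat u_0$ are $(M^k)_{\al0}v$. The matrix $T_l$ is $\cf_{t_{l+1}}$-measurable, so that $u_l=\mE[T_lu_{l+1}\,|\,\cf_{t_l}]$ and $Q_lu_l=Q_l(T_lu_{l+1})$. Hence
\[
u_l-\hat u_l=(u_l-Q_lu_l)+Q_l\big(T_l(u_{l+1}-\hat u_{l+1})\big).
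\]
Stationarity, \eqref{eq:expansion} and Proposition \ref{prop:decay} show that $\|u_l-Q_lu_l\|_2\le Ke^{-cR}$. By induction $\|u_0-\hat u_0\|_2\le Kne^{-cR}$, and in particular
\begin{equation}\label{eq:head}
\Big(\sum_{\al\in\ci}\big|F_\al-(M^k)_{\al0}v\big|^2\Big)^{1/2}\le Kn\,e^{-cR}.
\end{equation}
Since $F_0=P_kv$, this proves \eqref{eq:Pk}.

\smallskip
\noindent{\it Step 2: Summable coefficients.}
By Lemma \ref{lem:count} we have $\Theta(c)\le K\La^K$, and $|\ci|\le e^{cR}\Theta(c)$. We apply the Cauchy--Schwarz inequality, together with \eqref{eq:head} for $\al\in\ci$ and Proposition \ref{prop:decay} for $\al\notin\ci$. This yields
\begin{equation}\label{eq:l1}
\sum_{\al\in\ci}\big|F_\al-(M^k)_{\al0}v\big|+\sum_{\al\notin\ci}|F_\al|\le K\La^Kn\,e^{-cR/2}.
\end{equation}
Moreover $|\Phi_\al(0)|\le1$, because $\mathrm{He}_{2q+1}(0)=0$ and $\mathrm{He}_{2q}(0)^2/(2q)!=4^{-q}\binom{2q}q$. Thus \eqref{eq:Pk-tilde} will follow from the identity
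\begin{equation}\label{eq:zero-past}
\tilde P_kv=\sum_\al F_\al\Phi_\al(0).
\end{equation}

\smallskip
\noindent{\it Step 3: Proof of \eqref{eq:zero-past}.}
For $t\ge0$ we have, with convergence in $L^2(\Omega)$,
\[
B^i_t=\tilde B^i_t+\sum_{j,\nu}g_{(i,j,\nu)}(t)\,Z_{(i,j,\nu)}(0),
\]
and $(\tilde B_t,\bar W_t)_{t\ge0}$ is independent of $Z(0)$. Let $\cs$ be a finite set of modes. For $z\in\RR^\cs$, let $F^\cs(z)$ be the expectation of $F$ after $Z_\iota(0)$ has been replaced by $z_\iota$ for $\iota\in\cs$. This is a bounded continuous function, whose Hermite coefficients are the $F_\al$ with $\al$ supported in $\cs$. They are summable by \eqref{eq:l1}. Since $|\Phi_\al(z)|\le K^{|\cs|}e^{|z|^2/4}$ by Cram\'er's inequality, the Hermite series of $F^\cs$ converges locally uniformly, and we may evaluate it at $z=0$. Finally let $\cs$ increase to the set of all modes. Then $F^\cs(0)\to\tilde P_kv$, because $F$ is a Lipschitz function of finitely many increments. This proves \eqref{eq:zero-past}.
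\end{proof}

\subsection{Computation of the transition matrix}

Let $q=\lceil4/\ga\rceil$.

\begin{prop}\label{prop:cost}
For every $\ka\in(0,1)$ there exist $\theta\in(0,\frac12]$, of the form $\theta=\ka^2/K$, and $K_\ka$ with the following property. Let $n$ be a power of two, and assume Hypothesis \ref{hyp:T} with $N\le n^\theta$ and $\La\le n^\theta$. Given the matrices $\partial^\mu T(0)$ for $|\mu|<q$, one can compute in $K_\ka n^\ka$ operations two matrices which are within $K_\ka/n$ of $P_n$ and $\tilde P_n$ respectively, in operator norm.
\end{prop}

\begin{proof}
Take $R=\lceil6c^{-1}\log n\rceil$. By Lemma \ref{lem:count}, the size $\Sigma=N|\ci|$ of $M$ satisfies
\[
\log\Sigma\le K\sqrt\theta\,\log n+K(\log n)^{2/3}.
\]
We choose $\theta=\ka^2/K$ with $K$ so large that $\Sigma\le K_\ka n^{\ka/6}$, that $\theta q\le\frac12$, and that the factor $\La^K$ in \eqref{eq:Pk-tilde} is at most $n$. The right-hand sides of \eqref{eq:Pk} and \eqref{eq:Pk-tilde} are then at most $K/n$.

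\smallskip
\noindent{\it Step 1: Taylor expansion.}
Let $\hat T$ be the Taylor polynomial of $T$ at $0$ of degree $q-1$, and define $\hat M$ by \eqref{eq:M} with $\hat T$ in place of $T$. We have
\[
\|T(x)-\hat T(x)\|\le K\La^q\sum_i|x^i|^q .
\]
Let $u$ be a polynomial of degree at most $R'$ in Wiener integrals, and let $G$ be a Wiener integral. The three-term recurrence for Hermite polynomials gives $\|Gu\|_2\le2\sqrt{R'+1}\,\|G\|_2\|u\|_2$. The elements of the range of $Q_1$ have degree at most $R$, and $\|X^i_h\|_2\le n^{-\ga}$ for all $i$. Applying the last inequality $q$ times, we obtain
\[
\|M-\hat M\|\le K\La^qR^{q/2}n^{-\ga q}\le Kn^{-3}.
\]
Since $\|M\|\le1$, it follows that $\|M^n-\hat M^n\|\le(1+Kn^{-3})^n-1\le Kn^{-2}$. We also have $|\ci|^{1/2}\le K_\ka n$. Hence the matrices
\[
(\hat M^n)_{00}\qquad\text{and}\qquad\sum_{\al\in\ci}\Phi_\al(0)\,(\hat M^n)_{\al0}
\]
have the required accuracy.

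\smallskip
\noindent{\it Step 2: Operation count.}
Both $R$ and the number of modes which occur in $\ci$ are at most $|\ci|$. We first compute the covariances of $Z(0)$, $Z(h)$ and $X_h$ for these modes. For instance, with $\iota=(i,j,\nu)$ and $\iota'=(i,j',\nu')$,
\begin{align*}
\mE[Z_\iota(0)Z_{\iota'}(h)]&=\int_0^\infty\varphi_{j\nu}(s)\,\varphi_{j'\nu'}(s+h)\,ds,\\
\mE[Z_\iota(t)B^i_h]&=\int_0^\infty\varphi_{j\nu}(s)\,k_h(t-s)\,ds,\qquad t\in\{0,h\}.
\end{align*}
The covariance of $X_h$ is explicit. Each of the others is a sum of at most two integrals, over explicit intervals, of a polynomial of degree at most $2R$, possibly multiplied by a power $(s+s_0)^a$. It is thus obtained in closed form with $O(R^3)$ operations.

The blocks of $\hat M$ are linear combinations of the $\partial^\mu T(0)/\mu!$, whose coefficients are the moments
\[
\mE\big[\Phi_\al(Z(0))\,\Phi_\be(Z(h))\,X_h^\mu\big],\qquad\al,\be\in\ci,\quad|\mu|<q .
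\]
We have $\partial_\iota\Phi_\be=\sqrt{\be_\iota}\,\Phi_{\be-\mathbf 1_\iota}$, and lowering an entry of an element of $\ci$ gives an element of $\ci$. Hence \eqref{eq:ibp} expresses each moment with $\al\ne0$ through $O(|\ci|)$ moments of the same family with a smaller $|\al|$. When $\al=0$, the same formula at time $h$ lowers $|\be|$. We are left with the moments of $X_h$ of order less than $q$, which are given by Wick's formula.

Listing $\ci$ and computing $\hat M$ in this way takes $O(\Sigma^5)$ operations. Finally $\hat M^n$ is obtained by $\log_2n$ squarings. The total is at most $K\Sigma^5\log n\le K_\ka n^\ka$.
\end{proof}

\begin{remark}
If $N$ and $\La$ stay fixed, as for a linear equation with skew-symmetric coefficients, the size of $M$ is only $\exp O((\log n)^{2/3})$. Note also that the powers $\hat M^k$, $k\le n$, are uniformly bounded. Step 1 shows that any further error of order $n^{-3}$ in $\hat M$ is harmless.
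\end{remark}

\section{A deterministic scheme for the rough differential equation}\label{sec:scheme}

From now on, constants may also depend on $\ka$, on the dimension and on the coefficients of the equation. We fix an explicit smooth function $\chi:\RR\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

\subsection{Skew-symmetric finite differences}\label{sec:fd}

Let $r=2p+1\ge3$ be an odd integer, and let $\Delta\in(0,1)$. There are rational numbers $\xi_1,\dots,\xi_p$ such that the central difference
\[
\partial^\Delta u(x)=\Delta^{-1}\sum_{j=1}^p\xi_j\big(u(x+j\Delta)-u(x-j\Delta)\big)
\]
is exact on polynomials of degree at most $2p$. By Taylor's formula,
\begin{equation}\label{eq:fd}
|\partial^\Delta u(x)-u'(x)|\le K\Delta^{r-1}\|u\|_{C^r}.
\end{equation}

Let $\cb\subset\RR^{d'}$ be a closed box centered at $0$, and put $\cd=\cb\cap\Delta\ZZ^{d'}$ and $N=|\cd|$. We identify $\RR^N$ with the functions on $\cd$. Let $\mathsf D_l$ be the matrix which extends such a function by zero, applies $\partial^\Delta$ in the $l$th variable, and restricts the result to $\cd$. It is skew-symmetric. Given finitely many smooth vector fields $U_i$ on $\RR^{d'}$, we define
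\begin{equation}\label{eq:A}
A_i=\frac12\sum_{l=1}^{d'}\big(U_i^l\partial_l+\partial_lU_i^l\big)=U_i\cdot\nabla+\frac12\dv U_i,
\qquad
\sA_i=\frac12\sum_{l=1}^{d'}\big(U_i^l\mathsf D_l+\mathsf D_lU_i^l\big).
\end{equation}
Here $U_i^l$ stands for the operator of multiplication by this function. The matrices $\sA_i$ are skew-symmetric, and $\|\sA_i\|\le K\Delta^{-1}\sup_\cb|U_i|$.

\begin{lemma}\label{lem:fd}
Let $\mathsf x$ be a piecewise linear path on $[0,1]$, of length $|\mathsf x|_{\rm var}$. Let $(v_s)_{s\in[0,1]}$ be $C^r$ functions on $\RR^{d'}$ supported in $\cb$, and let $(\sv_s)_{s\in[0,1]}$ be vectors in $\RR^N$, such that
\[
\partial_sv_s+\sum_i\dot{\mathsf x}^i_sA_iv_s=0,\qquad
\partial_s\sv_s+\sum_i\dot{\mathsf x}^i_s\sA_i\sv_s=0,\qquad \sv_1=v_1|_\cd .
\]
Then
\[
|\sv_0(0)-v_0(0)|\le KN^{1/2}\Delta^{r-1}\,|\mathsf x|_{\rm var}\,\max_i\|U_i\|_{C^r(\cb)}\,\sup_s\|v_s\|_{C^r}.
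\]
\end{lemma}

\begin{proof}
The functions $v_s$ and $U_i^lv_s$ vanish outside $\cb$. Hence \eqref{eq:fd} shows that each entry of $\sA_i(v_s|_\cd)-(A_iv_s)|_\cd$ is bounded by $K\Delta^{r-1}\|U_i\|_{C^r(\cb)}\|v_s\|_{C^r}$. The difference $v_s|_\cd-\sv_s$ vanishes at $s=1$. It solves the equation of $\sv$, with these vectors multiplied by $\dot{\mathsf x}^i_s$ as source terms. The propagator of that equation is orthogonal, so Duhamel's formula gives the stated bound for the Euclidean norm of $v_0|_\cd-\sv_0$.
\end{proof}

\subsection{The scheme and its error}

We can now prove the first part of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(i)]
By translation we assume $y_0=0$. We take $\rho=0$ and $\ka<1$, and we let $\theta$ be given by Proposition \ref{prop:cost}. Throughout the proof, $n$ is a sufficiently large power of two.

\smallskip
\noindent{\it Step 1: An additional coordinate.}
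Put $V_0=b$ and $d'=d+1$. For $x=(y,w)\in\RR^d\times\RR$ define
\[
U_i(y,w)=\big(V_i(y),\,\dv V_i(y)\big),\qquad i=0,\dots,m .
\]
These fields belong to $C_b^\infty$, and the first $d$ components of $\phi_{01}(0)$ form $y_1$. We have $\dv U_i=\dv V_i$ and $U_i\cdot\nabla e^{-w/2}=-\frac12(\dv V_i)\,e^{-w/2}$. Hence, for every $C^1$ function $g$,
\begin{equation}\label{eq:conj}
A_i(e^{-w/2}g)=e^{-w/2}\,U_i\cdot\nabla g .
\end{equation}

\smallskip
\noindent{\it Step 2: Definition of the scheme.}
We choose
\[
\Delta=n^{-\theta/(2d')},\qquad L=\log(1/\Delta),\qquad\cb=[-3L,3L]^{d'},
\]
and we let $r$ be the least odd integer with $r\ge1+4d'/\theta$. Then $\Delta^{r-1}\le n^{-2}$ and $e^L\le n^{\theta/4}$. For large $n$ we also have $N\le n^\theta$ and $\|\sA_i\|\le n^\theta$. By Remark \ref{rem:skew}, the map
\[
T(x)=\exp\Big(\sum_{i=0}^mx^i\sA_i\Big)
\]
satisfies Hypothesis \ref{hyp:T} with $\La=n^\theta$. Its derivatives at $0$ are symmetrized products of the $\sA_i$, and those of order less than $q$ cost $KN^3$ operations. Let $\hat P$ be the approximation of $P_n$ given by Proposition \ref{prop:cost}. Set
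\[
g(x)=f(y)\prod_{l=1}^{d'}\chi(x^l/L),\qquad \sv_1=(e^{-w/2}g)|_\cd .
\]
The output of the scheme is
\begin{equation}\label{eq:scheme}
(\hat P\sv_1)(0)=\sum_{x=(y,w)\in\cd}\pi_xf(y),
\qquad
\pi_x=\hat P(0,x)\,e^{-w/2}\prod_{l=1}^{d'}\chi(x^l/L).
\end{equation}
The nodes and the weights do not depend on $f$, and they are obtained in $Kn^\ka$ operations.

We have $|\sv_1|\le N^{1/2}e^L\|f\|_{C^0}\le n^\theta\|f\|_{C^0}$. Let $\mathsf x_s=(s,B^n_s)$, and let $\sv_s$ solve the matrix equation of Lemma \ref{lem:fd}. Then $\sv_0=T_0\cdots T_{n-1}\sv_1$, and so
\begin{equation}\label{eq:err1}
\big|(\hat P\sv_1)(0)-\mE\,\sv_0(0)\big|\le\|\hat P-P_n\|\,|\sv_1|\le Kn^{\theta-1}\|f\|_{C^0}.
\end{equation}

\smallskip
\noindent{\it Step 3: The error in space.}
The function $g\circ\phi^n_{s1}$ solves the backward transport equation of the flow $\phi^n$. By \eqref{eq:conj}, the function $v_s=e^{-w/2}\,g\circ\phi^n_{s1}$ therefore solves the first equation of Lemma \ref{lem:fd}. Let $\Omega_n$ be the event that $|\phi^n_{s1}(x)-x|\le L$ for all $s$ and $x$. Since $L$ is a fixed multiple of $\log n$, Proposition \ref{prop:wz}\,(i) gives $\mP(\Omega_n^c)\le K/n$.

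Denote by $\bar y^n$ the vector of the first $d$ components of $\phi^n_{01}(0)$. On $\Omega_n$, the functions $v_s$ are supported in $\cb$, we have $v_0(0)=f(\bar y^n)$, and the chain rule gives
\[
\sup_s\|v_s\|_{C^r}\le e^{3L/2}K^{\cn_n}\|f\|_{C^r}.
\]
Moreover $N^{1/2}e^{3L/2}\le n^\theta$, and $\mE[|\mathsf x|_{\rm var}K^{\cn_n}]\le Kn$ by the Cauchy--Schwarz inequality. We apply Lemma \ref{lem:fd} on $\Omega_n$. On $\Omega_n^c$ we use the bound $|\sv_0(0)|\le|\sv_1|$. This yields
\begin{equation}\label{eq:err2}
\mE\big|\sv_0(0)-f(\bar y^n)\big|\le Kn^{\theta-1}\|f\|_{C^r}.
\end{equation}

\smallskip
\noindent{\it Step 4: Conclusion.}
Recall that $\theta\le\frac12$ and $\eta\le\frac12$. By \eqref{eq:err1}, \eqref{eq:err2} and Proposition \ref{prop:wz}\,(ii), the number \eqref{eq:scheme} differs from $\mE f(y_1)$ by at most $Kn^{-\eta}\|f\|_{C^r}$. Let $n$ be the least power of two with $n\ge\ep^{-1/\eta}$. We obtain \eqref{eq:main} at a cost of $K\ep^{-\ka/\eta}$ operations. It remains to replace $\ka$ by $\ka\eta$.
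\end{proof}

\begin{remark}
The number of steps enters the cost only through the small power $n^\ka$. This is why any polynomial rate in Proposition \ref{prop:wz}\,(ii) is sufficient. We have used the Wong--Zakai approximation rather than \eqref{eq:euler} because each of its steps is a flow, which leads to orthogonal matrices.
\end{remark}

\subsection{Approximation of the density}

The second part of Theorem \ref{thm:main} follows from the first one by smoothing.

\begin{lemma}\label{lem:density}
Consider a random vector in $\RR^d$ which satisfies the conclusion of Theorem \ref{thm:main}\,(i) for every $\ka>0$, and whose density $\mathsf p$ is a Schwartz function. Then it satisfies the conclusion of Theorem \ref{thm:main}\,(ii).
\end{lemma}

\begin{proof}
Apply (i) with the exponent $\ka/2$ and the accuracy $\ep^2$, and let $r$ be the corresponding integer. Let $\Gamma$ be the product of the standard Gaussian density and a polynomial, such that $\int\Gamma=1$ and the moments of $\Gamma$ of orders $1,\dots,r+d-1$ vanish. Put
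\[
s=\ep^{1/(r+d)},\qquad\Gamma_s=s^{-d}\,\Gamma(\cdot/s),\qquad
\hat{\mathsf p}=\sum_l\pi_l\,\Gamma_s(\cdot-x_l).
\]
By Taylor's formula, $\mathsf p*\Gamma_s-\mathsf p$ has norm at most $Ks^{r+d}=K\ep$ in $L^1$ and in $L^\infty$.

Next we apply \eqref{eq:main} to $f=\Gamma_s(x-\cdot)$. This gives $\|\hat{\mathsf p}-\mathsf p*\Gamma_s\|_{L^\infty}\le K\ep^2s^{-r-d}=K\ep$. Finally, for a measurable function $u$ with $|u|\le1$, we apply \eqref{eq:main} to $f=\int u(x)\Gamma_s(x-\cdot)\,dx$, which satisfies $\|f\|_{C^r}\le Ks^{-r}$. Taking the supremum over $u$ gives $\|\hat{\mathsf p}-\mathsf p*\Gamma_s\|_{L^1}\le K\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(ii)]
Under the bracket condition, $y_1$ is smooth in the sense of Malliavin calculus, and the inverse of its Malliavin matrix has moments of all orders. This is proved in \cite{CHLT} for $\frac14<H<\frac12$ and in \cite{BH} for $H>\frac12$, and it is classical for $H=\frac12$. The density of such a vector is a Schwartz function \cite[Proposition 2.1.5]{Nu}, so Lemma \ref{lem:density} applies.
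\end{proof}

\section{Rough volatility models}\label{sec:vol}

For the model \eqref{eq:vol} we replace the Wong--Zakai approximation by the Euler approximation of the It\^o integral. The latter is again the solution of an ordinary differential equation, driven this time by a staircase path.

\begin{proof}[Proof of Theorem \ref{thm:vol}]
We take $m=1$ and $\ka<1$, with $\theta$ as in Proposition \ref{prop:cost}, and we let $n$ be a large power of two.

\smallskip
\noindent{\it Step 1: The flow.}
On $\RR^2$, with coordinates $(y,z)$, consider
\[
U_0=\big(-\tfrac12\sigma^2(z),0\big),\qquad U_1=(0,1),\qquad U_2=\big(\sigma(z),0\big).
\]
These fields are divergence free, so that $A_i=U_i\cdot\nabla$. We define a path $\mathsf x=(\mathsf x^0,\mathsf x^1,\mathsf x^2)$ which agrees with $(t,\tilde B_t,\bar W_t)$ at the points $t_k$. On the first half of each interval $[t_k,t_{k+1}]$, only $\mathsf x^0$ and $\mathsf x^2$ move, and they do so linearly. On the second half only $\mathsf x^1$ moves, also linearly. Set
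\[
\Xi_s(z)=\int_0^s\sigma(z+\mathsf x^1_u)\,d\mathsf x^2_u-\frac12\int_0^s\sigma^2(z+\mathsf x^1_u)\,d\mathsf x^0_u .
\]
The flow of the fields $U_i$ along $\mathsf x$ is
\begin{equation}\label{eq:stair}
\phi^n_{s1}(y,z)=\big(y+\Xi_1(z-\mathsf x^1_s)-\Xi_s(z-\mathsf x^1_s),\ z-\mathsf x^1_s+\mathsf x^1_1\big).
\end{equation}
At the grid points we have
\[
\Xi_{t_k}(z)=\sum_{l<k}\Big(\sigma(z+\tilde B_{t_l})\,\delta\bar W_{t_lt_{l+1}}-\frac h2\,\sigma^2(z+\tilde B_{t_l})\Big),
\]
and each $\Xi_s$ is a convex combination of two consecutive $\Xi_{t_k}$.

Put $Y^n=\Xi_1(0)$. We have $\|\delta\tilde B_{st}\|_2\le|t-s|^H$, and $\sigma,\sigma'$ grow at most exponentially. The It\^o isometry thus gives
\begin{equation}\label{eq:ito}
\|Y-Y^n\|_2\le Kn^{-H}.
\end{equation}
Similarly, the Burkholder--Davis--Gundy inequality gives, for all $j\ge0$ and $p\ge2$,
\begin{equation}\label{eq:bdg}
\Big\|\sup_s|\partial_z^j\Xi_s(z)|\Big\|_p\le K_{j,p}\,e^{2K_0|z|}.
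\end{equation}

\smallskip
\noindent{\it Step 2: Definition of the scheme.}
We choose
\[
\Delta=n^{-\theta/4},\qquad L=(\log n)^{2/3},\qquad L'=\Delta^{-1/2},\qquad
\cb=[-4L',4L']\times[-4L,4L],
\]
and we let $r$ be the least odd integer with $r\ge4+16/\theta$. For large $n$ we have $N\le n^\theta$ and
\[
\|U_i\|_{C^r(\cb)}\le Ke^{8K_0L}\le\Delta^{-1},\qquad\|\sA_i\|\le n^\theta .
\]
By Remark \ref{rem:skew}, Hypothesis \ref{hyp:T} holds with $\La=n^\theta$ for
\[
T(x)=\exp(x^0\sA_0+x^2\sA_2)\,\exp(x^1\sA_1).
\]
Let $\hat P$ be the approximation of $\tilde P_n$ given by Proposition \ref{prop:cost}. Put $g(y,z)=f(y)\chi(y/L')\chi(z/L)$ and $\sv_1=g|_\cd$. The output $(\hat P\sv_1)(0)$ is a quadrature formula for $f$, whose nodes and weights cost $Kn^\ka$ operations. If $\sv_s$ solves the matrix equation of Lemma \ref{lem:fd}, then $\mE\,\sv_0=\tilde P_n\sv_1$. Since $|\sv_1|\le n^\theta\|f\|_{C^0}$, we obtain
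\begin{equation}\label{eq:err3}
\big|(\hat P\sv_1)(0)-\mE\,\sv_0(0)\big|\le Kn^{\theta-1}\|f\|_{C^0}.
\end{equation}

\smallskip
\noindent{\it Step 3: The error in space.}
Let
\[
\Xi^*=\sup_s\|\Xi_s\|_{C^r([-3L,3L])},\qquad
\Omega_n=\Big\{\sup_{t\le1}|\tilde B_t|\le L,\ \ \Xi^*\le L'\Big\}.
\]
We bound the supremum in $z$ of a function by its value at $0$ plus the integral of its derivative, both in absolute value. Then \eqref{eq:bdg} gives $\|\Xi^*\|_p\le K_pLe^{6K_0L}$ for all $p$, which grows more slowly than any positive power of $n$. By Fernique's theorem, $\mP(\sup_t|\tilde B_t|>L)\le Ke^{-L^2/K}$. Hence $\mP(\Omega_n^c)\le K/n$.

The function $v_s=g\circ\phi^n_{s1}$ solves the first equation of Lemma \ref{lem:fd}. On $\Omega_n$, formula \eqref{eq:stair} shows that every point $(y,z)$ in the support of $v_s$ satisfies $|z-\mathsf x^1_s|\le3L$. It then satisfies $|z|\le4L$ and $|y|\le4L'$, and so it belongs to $\cb$. On the same event we have $v_0(0)=f(Y^n)$, and by the chain rule,
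\[
\sup_s\|v_s\|_{C^r}\le K(L')^r\|f\|_{C^r}=K\Delta^{-r/2}\|f\|_{C^r}.
\]
Moreover $\mE|\mathsf x|_{\rm var}\le Kn$ and $\Delta^{r/2-2}\le n^{-2}$. We use Lemma \ref{lem:fd} on $\Omega_n$ and the bound $|\sv_0(0)|\le|\sv_1|$ on $\Omega_n^c$. This gives
\begin{equation}\label{eq:err4}
\mE\big|\sv_0(0)-f(Y^n)\big|\le Kn^{\theta-1}\|f\|_{C^r}.
\end{equation}

\smallskip
\noindent{\it Step 4: Conclusion.}
By \eqref{eq:ito}, \eqref{eq:err3} and \eqref{eq:err4}, the total error is at most $Kn^{-(H\wedge\frac12)}\|f\|_{C^r}$. The first assertion follows as in Step 4 of the proof of Theorem \ref{thm:main}\,(i).

Now suppose that $\sigma(z)\ge e^{-K_0|z|}/K$. Conditionally on $W$, the variable $Y$ is Gaussian, with mean and variance
\[
\rho\int_0^1\sigma(\tilde B_t)\,dW_t-\frac12\int_0^1\sigma^2(\tilde B_t)\,dt
\qquad\text{and}\qquad
(1-\rho^2)\int_0^1\sigma^2(\tilde B_t)\,dt .
\]
By Fernique's theorem and the Burkholder--Davis--Gundy inequality, the mean, the variance and the inverse of the variance have moments of all orders. Differentiating the Gaussian density under the expectation, we see that the density of $Y$ is a Schwartz function. The second assertion thus follows from Lemma \ref{lem:density}.
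\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S. Aida and N. Naganuma. An interpolation of discrete rough differential equations and its applications to analysis of error distributions. arXiv:2302.03912.

\bibitem{BCDM} M. Bachmayr, A. Cohen, R. DeVore and G. Migliorati. Sparse polynomial approximation of parametric elliptic PDEs. Part II: lognormal coefficients. \emph{ESAIM Math. Model. Numer. Anal.} 51 (2017).

\bibitem{BC} F. Baudoin and L. Coutin. Operators associated with a stochastic differential equation driven by fractional Brownian motions. \emph{Stochastic Process. Appl.} 117 (2007).

\bibitem{BH} F. Baudoin and M. Hairer. A version of H\"ormander's theorem for the fractional Brownian motion. \emph{Probab. Theory Related Fields} 139 (2007).

\bibitem{BBT} C. Bayer, C. Ben Hammouda and R. Tempone. Hierarchical adaptive sparse grids and quasi-Monte Carlo for option pricing under the rough Bergomi model. \emph{Quant. Finance} 20 (2020).

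\bibitem{BB} C. Bayer and S. Breneis. Markovian approximations of stochastic Volterra equations with the fractional kernel. \emph{Quant. Finance} 23 (2023).

\bibitem{BFG} C. Bayer, P. Friz and J. Gatheral. Pricing under rough volatility. \emph{Quant. Finance} 16 (2016).

\bibitem{BFRS} C. Bayer, P. Friz, S. Riedel and J. Schoenmakers. From rough path estimates to multilevel Monte Carlo. \emph{SIAM J. Numer. Anal.} 54 (2016).

\bibitem{CCM} P. Carmona, L. Coutin and G. Montseny. Approximation of some Gaussian processes. \emph{Stat. Inference Stoch. Process.} 3 (2000).

\bibitem{CHLT} T. Cass, M. Hairer, C. Litterer and S. Tindel. Smoothness of the density for solutions to Gaussian rough differential equations. \emph{Ann. Probab.} 43 (2015).

\bibitem{CLL} T. Cass, C. Litterer and T. Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41 (2013).

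\bibitem{DNT} A. Deya, A. Neuenkirch and S. Tindel. A Milstein-type scheme without L\'evy area terms for SDEs driven by fractional Brownian motion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012).

\bibitem{FGGR} P. Friz, B. Gess, A. Gulisashvili and S. Riedel. The Jain--Monrad criterion for rough paths and applications to random Fourier series and non-Markovian H\"ormander theory. \emph{Ann. Probab.} 44 (2016).

\bibitem{FR13} P. Friz and S. Riedel. Integrability of (non-)linear rough differential equations and integrals. \emph{Stoch. Anal. Appl.} 31 (2013). Numbering as in arXiv:1104.0577.

\bibitem{FR14} P. Friz and S. Riedel. Convergence rates for the full Gaussian rough paths. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014).

\bibitem{FV} P. Friz and N. Victoir. \emph{Multidimensional stochastic processes as rough paths.} Cambridge University Press, 2010.

\bibitem{Ga} P. Gassiat. Weak error rates of numerical schemes for rough volatility. \emph{SIAM J. Financial Math.} 14 (2023).

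\bibitem{GR} L. Greengard and V. Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.} 73 (1987).

\bibitem{Ha} M. Hairer. Ergodicity of stochastic differential equations driven by fractional Brownian motion. \emph{Ann. Probab.} 33 (2005).

\bibitem{HS} H. Helson and G. Szeg\H{o}. A problem in prediction theory. \emph{Ann. Mat. Pura Appl.} 51 (1960).

\bibitem{HLN} Y. Hu, Y. Liu and D. Nualart. Rate of convergence and asymptotic error distribution of Euler approximation schemes for fractional diffusions. \emph{Ann. Appl. Probab.} 26 (2016).

\bibitem{LLT} J. A. Le\'on, Y. Liu and S. Tindel. Euler scheme for SDEs driven by fractional Brownian motions: integrability and convergence in law. arXiv:2307.06759.

\bibitem{LL} C. Litterer and T. Lyons. High order recombination and an application to cubature on Wiener space. \emph{Ann. Appl. Probab.} 22 (2012).

\bibitem{LT} Y. Liu and S. Tindel. First-order Euler scheme for SDEs driven by fractional Brownian motions: the rough case. \emph{Ann. Appl. Probab.} 29 (2019). arXiv:1703.03625.

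\bibitem{LV} T. Lyons and N. Victoir. Cubature on Wiener space. \emph{Proc. R. Soc. Lond. A} 460 (2004).

\bibitem{MVN} B. Mandelbrot and J. Van Ness. Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.} 10 (1968).

\bibitem{NNRT} A. Neuenkirch, I. Nourdin, A. R\"o\ss ler and S. Tindel. Trees and asymptotic expansions for fractional stochastic differential equations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009).

\bibitem{No} E. Novak. \emph{Deterministic and stochastic error bounds in numerical analysis.} Lecture Notes in Mathematics 1349, Springer, 1988.

\bibitem{Nu} D. Nualart. \emph{The Malliavin calculus and related topics.} Second edition, Springer, 2006.

\bibitem{Pa} R. Passeggeri. On the signature and cubature of the fractional Brownian motion for $H>\frac12$. \emph{Stochastic Process. Appl.} 130 (2020).

\bibitem{TK} Y. Tanimura and R. Kubo. Time evolution of a quantum system in contact with a nearly Gaussian-Markoffian noise bath. \emph{J. Phys. Soc. Japan} 58 (1989).

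\bibitem{VC} F. Verstraete and J. I. Cirac. Matrix product states represent ground states faithfully. \emph{Phys. Rev. B} 73 (2006).

\bibitem{VZ} F. Viens and J. Zhang. A martingale approach for fractional Brownian motions and related path dependent PDEs. \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{VA} I. Vilkoviskiy and D. A. Abanin. Bound on approximating non-Markovian dynamics by tensor networks in the time domain. \emph{Phys. Rev. B} 109 (2024).

\end{thebibliography}

\end{document}
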